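\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title[Curves with a prescribed number of points]{Legendre sums, biquadratic covers and curves with a prescribed number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curves over finite fields, trace of Frobenius, rigid local systems, middle convolution}

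\begin{document}

\begin{abstract}
We study which integers are the number of points of a curve of fixed genus $g$ over a large prime field $\Fp$. The theory of Katz and Sarnak places such a number in every part of the Weil interval of length $\varepsilon\sqrt p$, but it does not see individual values. We first show that a function on $\Fp$ with about $\sqrt p$ values can correlate with only few of the finite analogues of the Legendre functions, which are the trace functions of rigid local systems of rank two. We deduce a mixing estimate for pairs of binary quadratic forms that gains a power of $p$ over the usual spectral bound. These two results are then applied to biquadratic covers of the line. For every odd $g\geq3$ and every large $p$, each even integer of the Weil interval at distance at least $p^{1/2-1/(15g^2)}$ from its ends is the number of points of a curve of genus $g$. For even $g$ there are at most $O(p^{\varepsilon})$ even exceptions once a fixed proportion of the interval has been removed at each end. Odd numbers of points are not reached.
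\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a prime $p$ and a curve $C$ of genus $g$ over $\Fp$, always assumed smooth, projective and geometrically irreducible, the \emph{trace} of $C$ is the integer
$$t(C)=p+1-\#C(\Fp).$$
Weil proved that $|t(C)|\leq 2g\sqrt p$. In genus one this inequality is the only constraint: by Deuring \cite{Deu}, every integer of absolute value at most $2\sqrt p$ is the trace of an elliptic curve. In genus two the possible traces can be read off from the classification of the isogeny classes that contain a Jacobian, completed by Howe, Nart and Ritzenthaler \cite{HNR}. In genus three one can still start from an abelian variety, but the curve obtained has the required trace only up to sign, as in the work of Lauter and Serre \cite{Lau}. When $g\geq 4$ the general abelian variety is no longer a Jacobian and this approach breaks down.

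What is known for arbitrary $g$ is of a statistical nature. Katz and Sarnak \cite{KS} showed that $t(C)/\sqrt p$ is distributed, as $p\to\infty$, like the trace of a random matrix in ${\rm USp}(2g)$. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite[\S2]{BHLR1} observed that, as a consequence, every subinterval of $[-2g\sqrt p,2g\sqrt p]$ of length $\varepsilon\sqrt p$ contains a trace once $p$ is large. The same authors stress in \cite{BHLR2} that this theory does not predict the number of curves with a given trace, and they conjectured a local limit law. Ballini, Lombardo and Verzobio \cite{BLV} disproved that conjecture and proposed a corrected one, with a local factor at each prime. These heuristics suggest a positive answer to the following basic existence question.

\begin{prob}\label{problem}
Let $g\geq 3$ and $\rho>0$. Is it true, for all sufficiently large $p$, that every integer $N$ with $|N-p-1|\leq(2g-\rho)\sqrt p$ is the number of points of a curve of genus $g$ over $\Fp$?
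\end{prob}

Equidistribution alone cannot decide this. Isolating a single value of the trace requires representations of ${\rm USp}(2g)$ whose highest weight has size $\sqrt p$, and for those the Betti numbers outweigh the cancellation given by Deligne's theorem.

Our main result answers Problem~\ref{problem} for all even $N$ in every odd genus, in a range that comes within a smaller power of $p$ of the Weil bound. In even genus it leaves only a small set of possible even exceptions.

\begin{theo}\label{main}
Let $g\geq3$ and $\delta=1/(15g^2)$. There is $p_0(g)$ such that the following holds for every prime $p\geq p_0(g)$.
\begin{enumerate}
\item[(i)] If $g$ is odd, every even integer $N$ with
$$|N-p-1|\leq 2g\sqrt p-p^{1/2-\delta}$$
is the number of points of a curve of genus $g$ over $\Fp$.
\item[(ii)] If $g$ is even, $\varepsilon>0$ and $p^{-\delta}\leq\rho\leq1$, then all but $O_{g,\varepsilon}(\rho^{-g^2}p^{\varepsilon})$ of the even integers $N$ with $|N-p-1|\leq(2g-\rho)\sqrt p$ are the number of points of a curve of genus $g$ over $\Fp$.
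\end{enumerate}
\end{theo}

This is not a complete solution of Problem~\ref{problem}. We prove nothing about odd $N$, and in even genus we cannot show that the exceptional set is empty; see Remark~\ref{limits}. The constant $p_0(g)$ is ineffective, because we use Siegel's lower bound for class numbers.

The curves in the theorem are biquadratic covers of the line. Such fibre products are a standard source of curves with many points, see for instance \cite{Howe}. In odd genus we take
$$y^2=f(x)A(x),\qquad z^2=f(x)B(x),$$
where $f$ is fixed of degree $g-1$ and $A,B$ are quadratic. The trace of this curve has the form $u(A)+u(B)+\tau(A,B)$. Here $u$ is the trace of a hyperelliptic curve, whose size and residue modulo $4$ we can prescribe but whose exact value we cannot. The term $\tau$ is the trace of an elliptic curve, and Deuring's theory describes its distribution exactly. It therefore suffices to show that $\tau(A,B)$ is independent of every function of the form $u(A)+v(B)$, with a precision better than $p^{-1/2}$. The usual eigenvalue bound gives exactly the precision $p^{-1/2}$, which just fails. To improve on it we use the fact that the eigenvalues involved are trace functions of rigid local systems, which are told apart by their local monodromy. This makes them independent four at a time, and a function with only $\sqrt p$ values cannot correlate with many such functions.

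In Section~\ref{sec:legendre} we introduce these trace functions and state Theorem~\ref{nocorrelation}. In Section~\ref{sec:forms} we state the mixing estimate, Theorem~\ref{mixing}. These two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:covers} contains the proof of Theorem~\ref{main}, followed by two examples.

\section{Legendre sums and functions with few values}\label{sec:legendre}

Throughout, $p\geq5$ is a prime, $\chi$ is the quadratic character of $\Fp$ with $\chi(0)=0$, and $e(x)=\exp(2\pi ix)$. We put $W=\Fp\setminus\{1,-1\}$. Implied constants are absolute in Sections~\ref{sec:legendre} to~\ref{sec:proof2}.

\subsection{Legendre sums}
Let $\TT_+=\Fp^\times$ and $\TT_-=\{z\in\mathbb F_{p^2}:z^{p+1}=1\}$. These are the groups of rational points of the two one-dimensional tori over $\Fp$. In both cases $z+z^{-1}\in\Fp$.

\begin{defi}[Legendre sums]
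For a character $\theta$ of $\TT_\pm$ and $w\in W$, we set
$$K_\theta(w)=\sum_{z\in\TT_\pm}\theta(z)\,\chi(z+z^{-1}-2w).$$
\end{defi}

The substitution $z\mapsto z^{-1}$ shows that $K_\theta$ is real and that $K_\theta=K_{\theta^{-1}}$. For each sign, let $\Theta_\pm$ be a set of representatives, up to inversion, of the characters $\theta$ of $\TT_\pm$ with $\theta^2\neq1$. Let $\mathbf 1$ be the trivial character of $\TT_+$, and put
$$\Theta=\Theta_+\sqcup\Theta_-\sqcup\{\mathbf 1\}.$$
The sums $K_\theta$ are finite analogues of the Legendre functions. Those attached to $\TT_-$ are Soto-Andrade sums, which were estimated by Katz \cite{KaSA}. We have $|K_\theta(w)|\leq2\sqrt p$ for every $\theta\in\Theta$. For $\theta=\mathbf 1$ this is Hasse's bound for the curve $y^2=z^3-2wz^2+z$, and the other cases are part of Lemma~\ref{sheaf}.

\subsection{Functions with few values}

\begin{defi}[Admissible function]
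For $\tau:W\to\Z$ and $s\in\Z$, let $\nu(s)=\#\{w\in W:\tau(w)=s\}$. We call $\tau$ \emph{admissible} if $|\tau(w)|\leq2\sqrt p$ for all $w$ and $\nu(s)\leq p^{51/100}$ for all $s$.
\end{defi}

The example we need is the trace of the Legendre family of elliptic curves. The next result, however, assumes no algebraic structure on $\tau$.

\begin{theo}\label{nocorrelation}
If $\tau$ is admissible, then
$$\int_0^1\max_{\theta\in\Theta}\Big|\sum_{w\in W}e(\alpha\tau(w))K_\theta(w)\Big|\,d\alpha\ll p^{3/2-1/25}.$$
\end{theo}

The trivial bound is $2p^{3/2}$. It is essential that the maximum is taken inside the integral, so that $\theta$ may depend on $\alpha$.

\section{Pairs of quadratic forms and mixing}\label{sec:forms}

For binary quadratic forms $A=a_2X^2+a_1XZ+a_0Z^2$ and $B=b_2X^2+b_1XZ+b_0Z^2$ over $\Fp$, put
$$\langle A,B\rangle=a_1b_1-2a_0b_2-2a_2b_0 .$$
Thus $\langle A,A\rangle$ is the discriminant of $A$. Let $\cQ$ be the set of forms of discriminant $1$. The group $G={\rm PGL}_2(\Fp)$ acts on quadratic forms by
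$$(\gamma A)(X,Z)=(\det\gamma)^{-1}A\big((X,Z)\gamma\big),$$
and this action preserves $\langle\cdot,\cdot\rangle$.

Every $A\in\cQ$ is a product $L_1L_2$ of two linear forms with $\det(L_1,L_2)=1$, and $(L_1,L_2)$ is unique up to replacing it by $(cL_1,c^{-1}L_2)$. We write $r_i(A)\in\mathbb P^1(\Fp)$ for the zero of $L_i$. Then $(r_1,r_2)$ identifies $\cQ$ with the set of ordered pairs of distinct points of $\mathbb P^1(\Fp)$. In particular $\#\cQ=p(p+1)$, the action of $G$ is transitive, and the stabiliser of $A_0=XZ$ is the diagonal torus $H$, of order $p-1$.

\begin{theo}\label{mixing}
Let $\tau$ be admissible, let $\cA,\cB\subset\cQ$, and let $u:\cA\to\Z$ and $v:\cB\to\Z$ be arbitrary functions. For $T\in\Z$, let $R(T)$ be the number of pairs $(A,B)\in\cA\times\cB$ such that
$$\langle A,B\rangle\in W\qquad\text{and}\qquad u(A)+v(B)+\tau(\langle A,B\rangle)=T.$$
Then
$$R(T)=\frac{p-1}{p(p+1)}\sum_{A\in\cA}\sum_{B\in\cB}\nu\big(T-u(A)-v(B)\big)+O\Big(p^{3/2-1/25}\sqrt{\#\cA\,\#\cB}\Big).$$
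\end{theo}

When $\cA$ and $\cB$ have positive density and $\nu$ has size $\sqrt p$, the main term has size $p^{7/2}$ and the error term has size $p^{7/2-1/25}$. The computation of the spectrum of the graphs $\langle A,B\rangle=w$ on a quadric is classical, see \cite{BST} and the references there, and so is its use to count edges between two sets. We redo the computation in Section~\ref{sec:proof2} in order to have the eigenvalues in the form $K_\theta$. Bounding each eigenvalue separately would give an error term as large as the main term. The new point is the gain of $p^{-1/25}$, which comes from Theorem~\ref{nocorrelation}.

\section{Proof of Theorem \ref{nocorrelation}}\label{sec:proof1}

We fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Let $\cL_\chi$ be the Kummer sheaf of $\chi$.

We use the following properties of middle convolution, due to Katz \cite[\S3.3, in particular Corollary 3.3.6]{KaRLS}. Let $\cF$ be an irreducible tame middle extension sheaf on $\mathbb A^1_{\overline{\mathbb F}_p}$ with at least two finite singularities. Write $\cF(s)$ for its local monodromy at $s$ and $I$ for the inertia group. Then $\cG={\rm MC}_\chi(\cF)$ is a sheaf of the same kind, and:
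\begin{enumerate}
\item[(a)] at every finite point $s$ we have $\cG(s)/\cG(s)^I\simeq(\cF(s)/\cF(s)^I)\otimes\cL_\chi$;
\item[(b)] there is a tame representation $V$ of the inertia group at infinity, of dimension $\sum_{s\neq\infty}\dim\cF(s)/\cF(s)^I$, such that $\cF(\infty)\simeq V/V^I$ and $\cG(\infty)\simeq(V\otimes\cL_\chi)/(V\otimes\cL_\chi)^I$.
\end{enumerate}

We need two lemmas.

\begin{lem}\label{sheaf}
Let $\theta\in\Theta_\pm$. There is a lisse sheaf $\cG_\theta$ of rank $2$ on $U=\mathbb A^1_{\Fp}\setminus\{1,-1\}$, tame and pure of weight $1$, with trace function $-K_\theta$ and geometric monodromy group ${\rm SL}_2$. If $\theta'\neq\theta$ belongs to the same set $\Theta_\pm$, then $\cG_{\theta'}$ is not geometrically isomorphic to $\cG_\theta\otimes\cL$ for any lisse sheaf $\cL$ of rank one.
\end{lem}

\begin{proof}
Let $\cL_\theta$ be the rank one sheaf on the torus that the Lang isogeny attaches to $\theta$. Over $\overline{\mathbb F}_p$ the Lang isogeny is a connected Kummer cover of $\mathbb G_m$ with group $\TT_\pm$. Hence the local monodromy $\tilde\theta$ of $\cL_\theta$ at $z=\infty$ is a tame character, and $\theta\mapsto\tilde\theta$ is an injective homomorphism. In particular $\tilde\theta^2\neq1$.

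Let $\psi(z)=(z+z^{-1})/2$ and $\cF=\psi_*\cL_\theta$. This is a tame middle extension of rank $2$. It is geometrically irreducible because $\tilde\theta\neq\tilde\theta^{-1}$. Its local monodromy is a reflection at $1$ and at $-1$, and is $\tilde\theta\oplus\tilde\theta^{-1}$ at infinity.

Let $\cG_\theta$ be the first direct image with compact supports of $\cL_\theta(z)\otimes\cL_\chi(2\psi(z)-2w)$ under the projection $(z,w)\mapsto w\in U$. For fixed $w$ we are dealing with a tame sheaf of rank one on the projective line minus four points, namely $0$, $\infty$ and the two points of $\psi^{-1}(w)$. It is ramified at all four of them. So its cohomology with compact supports is concentrated in degree one, has dimension $2$, and coincides with the cohomology of its middle extension. It follows that the trace function of $\cG_\theta$ is $-K_\theta$, that $\cG_\theta$ is pure of weight $1$ by \cite{Del}, and that geometrically $\cG_\theta={\rm MC}_\chi(\cF)|_U$.

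Therefore $\cG_\theta$ is lisse, tame and geometrically irreducible. By (a), its local monodromy at $\pm1$ is unipotent and nontrivial. In (b) we have $\dim V=2$, so $V=\cF(\infty)$ and
\begin{equation}\label{infinity}
\cG_\theta(\infty)\simeq(\tilde\theta\oplus\tilde\theta^{-1})\otimes\cL_\chi .
\end{equation}
The determinant of $\cG_\theta$ is tame and unramified on $\mathbb A^1$, hence geometrically trivial. An irreducible algebraic subgroup of ${\rm SL}_2$ that contains a nontrivial unipotent element is ${\rm SL}_2$ itself. This gives the monodromy group.

Finally, suppose that $\cG_{\theta'}\simeq\cG_\theta\otimes\cL$ geometrically. Then $\cL$ is tame, and it is unramified at $\pm1$ because both local monodromies there are unipotent. So $\cL$ is geometrically trivial, and \eqref{infinity} gives $\theta'=\theta^{\pm1}$. By the choice of $\Theta_\pm$ this means $\theta'=\theta$.
\end{proof}

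Put $k_\theta=K_\theta/\sqrt p$, so that $|k_\theta|\leq2$. We say that $(\theta_1,\dots,\theta_4)$ is \emph{paired} if each character occurs in it an even number of times. The next lemma is an instance of the method of sums of products, as presented in \cite{FKM}.

\begin{lem}\label{four}
If $\theta_1,\dots,\theta_4$ belong to the same set $\Theta_\pm$ and are not paired, then
$$\Big|\sum_{w\in W}k_{\theta_1}(w)k_{\theta_2}(w)k_{\theta_3}(w)k_{\theta_4}(w)\Big|\leq16\sqrt p .$$
\end{lem}

\begin{proof}
The Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{KaES} says that a direct sum of rank two sheaves with geometric monodromy group ${\rm SL}_2$, no two of which differ by a twist of rank one, has the product of these groups as its geometric monodromy group. By Lemma~\ref{sheaf} it applies to the distinct sheaves among the $\cG_{\theta_i}$.

Some character occurs an odd number of times. The element $-1$ of the corresponding factor then acts by $-1$ on $\cG=\bigotimes_i\cG_{\theta_i}$. Hence $H^2_c(U_{\overline{\mathbb F}_p},\cG)=0$. As $\cG$ is tame of rank $16$ and $U$ has Euler characteristic $-1$, the group $H^1_c$ has dimension $16$. The trace formula and Deligne's bound \cite{Del} give the result.
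\end{proof}

\begin{proof}[Proof of Theorem \ref{nocorrelation}]
We may assume that $p$ is large. For $\theta\in\Theta$, put
$$b_\theta(s)=\sum_{\tau(w)=s}k_\theta(w),\qquad c_\theta(\alpha)=\frac1p\sum_s e(\alpha s)b_\theta(s),\qquad E_\theta=\frac1p\sum_{\nu(s)>0}\frac{b_\theta(s)^2}{\nu(s)}.$$
We must show that $\int_0^1\max_\theta|c_\theta(\alpha)|\,d\alpha\ll p^{-1/25}$. Since $\sum_s\nu(s)\leq p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pointwise}
|c_\theta(\alpha)|^2\leq E_\theta\qquad\text{for all }\alpha .
\end{equation}
Since $|b_\theta(s)|\leq2\nu(s)$, Parseval's identity gives
\begin{equation}\label{parseval}
\int_0^1|c_\theta(\alpha)|^2d\alpha\leq\frac4{p^2}\sum_s\nu(s)^2\leq4p^{-49/100}.
\end{equation}

We now show that $E_\theta$ is rarely large. Fix a sign, let $\Pi_\pm=\{\theta\in\Theta_\pm:E_\theta>p^{-2/25}\}$, and let $M=\#\Pi_\pm$. For $w,w'\in W$, put
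$$S(w,w')=\sum_{\theta\in\Pi_\pm}k_\theta(w)k_\theta(w'),\qquad
\omega(w,w')=\begin{cases}\dfrac1{p\,\nu(\tau(w))}&\text{if }\tau(w)=\tau(w'),\\[2mm] 0&\text{otherwise.}\end{cases}$$
By H\"older's inequality,
\begin{equation}\label{holder}
Mp^{-2/25}\leq\sum_{\theta\in\Pi_\pm}E_\theta=\sum_{w,w'}\omega S\leq\Big(\sum_{w,w'}\omega^{4/3}\Big)^{3/4}\Big(\sum_{w,w'}S^4\Big)^{1/4}.
\end{equation}
The function $\tau$ takes at most $5\sqrt p$ values, so
$$\sum_{w,w'}\omega^{4/3}=p^{-4/3}\sum_s\nu(s)^{2/3}\leq p^{-4/3}p^{2/3}(5\sqrt p)^{1/3}\ll p^{-1/2}.$$
There are at most $3M^2$ paired quadruples in $\Pi_\pm$, so Lemma~\ref{four} gives
$$\sum_{w,w'}S^4=\sum_{\theta_1,\dots,\theta_4\in\Pi_\pm}\Big(\sum_w\prod_{i=1}^4k_{\theta_i}(w)\Big)^2\ll M^2p^2+M^4p .$$
Thus \eqref{holder} becomes
$$Mp^{-2/25}\ll M^{1/2}p^{1/8}+Mp^{-1/8}.$$
As $2/25<1/8$, the last term can be absorbed in the left-hand side, and we obtain $M\ll p^{1/4+4/25}=p^{41/100}$.

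Let $\Pi=\Pi_+\cup\Pi_-\cup\{\mathbf 1\}$. If $\theta\notin\Pi$, then $|c_\theta(\alpha)|\leq p^{-1/25}$ by \eqref{pointwise}. For the remaining characters, \eqref{parseval} gives
$$\int_0^1\max_{\theta\in\Pi}|c_\theta(\alpha)|\,d\alpha\leq\Big(\sum_{\theta\in\Pi}\int_0^1|c_\theta(\alpha)|^2d\alpha\Big)^{1/2}\ll\big(p^{41/100-49/100}\big)^{1/2}=p^{-1/25}.$$
This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{mixing}}\label{sec:proof2}

We give $\mathbb C^{\cQ}$ its standard Hermitian norm. For $w\in W$, let $M_w$ be the operator
$$(M_wy)(A)=\sum_{B\in\cQ,\ \langle A,B\rangle=w}y(B).$$
It is self-adjoint and commutes with $G$. The proof has three steps.

\smallskip
\textbf{First step.} We decompose $\mathbb C^\cQ$ under $G$. We show that $M_w$ acts by $p-1$ on the constants and has norm at most $2$ on the Steinberg component.

\smallskip
\textbf{Second step.} We show that on each of the other isotypic components $M_w$ is the scalar $\pm K_\theta(w)$, where the sign and $\theta\in\Theta$ do not depend on $w$.

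\smallskip
\textbf{Third step.} We express $R(T)$ as an integral and apply Theorem~\ref{nocorrelation}.

\subsection{The characters of $G$}
We recall the character table of $G$, see \cite[\S5.2]{FH}. An element $\gamma\neq1$ is \emph{unipotent} if it has a repeated eigenvalue. Otherwise we say that it has \emph{type $+$} if its eigenvalues lie in $\Fp$, and \emph{type $-$} if they do not. In type $\pm$, the ratio $z$ of the eigenvalues belongs to $\TT_\pm$ and is defined up to inversion. For a character $\theta$ of $\TT_\pm$ and $\gamma\neq1$, put
$$R_\theta(\gamma)=\begin{cases}\theta(z)+\theta(z^{-1})&\text{if $\gamma$ has type $\pm$},\\ 1&\text{if $\gamma$ is unipotent},\\ 0&\text{if $\gamma$ has type $\mp$}.\end{cases}$$
The irreducible representations of $G$ are the following.
\begin{itemize}
\item The two characters $1$ and $\chi\circ\det$.
\item The Steinberg representation ${\rm St}$, of dimension $p$, on the functions of sum zero on $\mathbb P^1(\Fp)$, and its twist ${\rm St}'={\rm St}\otimes(\chi\circ\det)$. Away from the identity their characters are $R_{\mathbf 1}-1$ and $R_\chi-\chi\circ\det$, where $\chi$ is viewed as a character of $\TT_+$.
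\item For each $\theta\in\Theta_\pm$, a representation $\pi_\theta$ of dimension $p\pm1$, whose character away from the identity is $\pm R_\theta$.
\end{itemize}

\subsection{Proof of the steps}

\begin{proof}[Proof of the first step]
The multiplicity of an irreducible representation in $\mathbb C^\cQ=\mathbb C^{G/H}$ is the average of its character over $H$. By the table, this is $0$ for $\chi\circ\det$, it is $2$ for ${\rm St}$, and it is $1$ in all other cases.

The forms $B\in\cQ$ with $\langle A_0,B\rangle=w$ are the forms $b_2X^2+wXZ+b_0Z^2$ with $4b_0b_2=w^2-1\neq0$. There are $p-1$ of them, so $M_w$ acts by $p-1$ on the constants. The group $H$ permutes these forms simply transitively. Hence each of $r_1$ and $r_2$ maps them bijectively onto $\mathbb P^1(\Fp)\setminus\{r_1(A_0),r_2(A_0)\}$. By transitivity the same holds with any $A\in\cQ$ in place of $A_0$. For a function $\xi$ of sum zero on $\mathbb P^1(\Fp)$ we therefore have
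$$M_w(\xi\circ r_1)=M_w(\xi\circ r_2)=-\xi\circ r_1-\xi\circ r_2 .$$
The functions $\xi\circ r_1+\xi'\circ r_2$, with $\xi$ and $\xi'$ of sum zero, form a space of dimension $2p$, which is thus the Steinberg component. On this space the self-adjoint operator $M_w$ has eigenvalues $0$ and $-2$.
\end{proof}

\begin{proof}[Proof of the second step]
Let $\pi$ be ${\rm St}'$ or one of the $\pi_\theta$. On functions on $G/H$, the operator $M_w$ is right convolution by $(p-1)^{-1}\sum\gamma$, where $\gamma$ runs over the elements with $\langle A_0,\gamma A_0\rangle=w$. This set is invariant under $H$ on both sides. Since $\pi$ is self-dual and $\dim\pi^H=1$, the operator $M_w$ acts on the $\pi$-component by the scalar
$$m_\pi(w)=\frac1{p-1}\sum_{\langle A_0,\gamma A_0\rangle=w}\tr\pi(\gamma).$$

Put $\lambda=(w+1)/2$, so that $\lambda\neq0,1$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have $\langle A_0,\gamma A_0\rangle=(ad+bc)/\det\gamma$. The condition on $\gamma$ is therefore $ad=\lambda\det\gamma$, and it forces $abcd\neq0$. Normalise $a=1$. For each $d\in\Fp^\times$ there are $p-1$ choices of $(b,c)$. All of them give non-scalar matrices of trace $1+d$ and determinant $d/\lambda$, hence a single conjugacy class $\gamma_d$. Thus
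$$m_\pi(w)=\sum_{d\in\Fp^\times}\tr\pi(\gamma_d).$$

Let $\theta_0$ be the character of order two of $\TT_\pm$. We claim that, for every character $\theta$ of $\TT_\pm$,
\begin{equation}\label{claim}
\sum_{d\in\Fp^\times}R_\theta(\gamma_d)=\sum_{z\in\TT_\pm}\theta(z)\big(1+\theta_0(z)\chi(z+z^{-1}-2w)\big).
\end{equation}
We compare the contributions of each $z$ to the two sides.

First let $z\neq-1$, and put $s=z+2+z^{-1}\neq0$. The class $\gamma_d$ has eigenvalue ratio $z^{\pm1}$ exactly when $\lambda(1+d)^2/d=s$. It is then unipotent if $z=1$, and of type $\pm$ otherwise. The number of such $d$ is
$$1+\chi\big(s(s-4\lambda)\big)=1+\chi(s)\chi(z+z^{-1}-2w).$$
Moreover $\chi(s)=\theta_0(z)$. For $\TT_+$ this follows from $s=(1+z)^2/z$. For $\TT_-$ we have $s=(1+z)^{p+1}$ and $(1+z)^{p-1}=z^{-1}$, so that $s^{(p-1)/2}=z^{-(p+1)/2}$.

The ratio $z=-1$ occurs only for $d=-1$. The characteristic polynomial of $\gamma_{-1}$ is $x^2-1/\lambda$, so this class contributes $\theta(-1)(1\pm\chi(\lambda))$ to the left-hand side. This agrees with the right-hand side, because $\theta_0(-1)=\pm\chi(-1)$ and $-2-2w=-4\lambda$. This proves \eqref{claim}.

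For $\theta\neq1$ the right-hand side of \eqref{claim} is $K_{\theta\theta_0}(w)$. Hence $m_{\pi_\theta}(w)=\pm K_{\theta\theta_0}(w)$, and $\theta\theta_0$ or its inverse belongs to $\Theta_\pm$. Finally $\sum_d\chi(d/\lambda)=0$, so \eqref{claim} with $\theta=\chi$ gives $m_{{\rm St}'}(w)=K_{\mathbf 1}(w)$.
\end{proof}

\begin{proof}[Proof of the third step]
For real $\alpha$, let $M(\alpha)=\sum_{w\in W}e(\alpha\tau(w))M_w$. Let $x_\alpha$ be the function equal to $e(\alpha u)$ on $\cA$ and to $0$ elsewhere, and define $y_\alpha$ in the same way from $v$ and $\cB$. Then
$$R(T)=\int_0^1e(-\alpha T)\sum_{A\in\cQ}x_\alpha(A)\,(M(\alpha)y_\alpha)(A)\,d\alpha .$$
Write $y_\alpha$ as the sum of its mean value and a function orthogonal to the constants. By the first step, the mean value contributes
$$\frac{p-1}{p(p+1)}\int_0^1e(-\alpha T)\sum_{A\in\cA}\sum_{B\in\cB}\sum_{w\in W}e\big(\alpha(u(A)+v(B)+\tau(w))\big)\,d\alpha ,$$
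which is the main term of the theorem.

Distinct isotypic components are orthogonal. By the first two steps, the norm of $M(\alpha)$ on the orthogonal complement of the constants is therefore at most
$$2p+\max_{\theta\in\Theta}\Big|\sum_{w\in W}e(\alpha\tau(w))K_\theta(w)\Big| .$$
Since $\|x_\alpha\|\,\|y_\alpha\|=\sqrt{\#\cA\,\#\cB}$, Theorem~\ref{nocorrelation} gives the stated error term. This completes the proof of Theorem~\ref{mixing}.
\end{proof}

\section{Biquadratic covers of the line}\label{sec:covers}

In this section we prove Theorem~\ref{main}. Implied constants may now depend on the genus and on $\varepsilon$.

If $P$ is a squarefree binary form of degree $2k+2$ over $\Fp$, we write
$$t(P)=-\sum_{x\in\mathbb P^1(\Fp)}\chi(P(x))$$
for the trace of the curve $y^2=P$, which has genus $k$. It is unchanged by invertible linear substitutions and by multiplication of $P$ by a nonzero square. For a polynomial of degree $2k+1$ or $2k+2$, we define $t$ by homogenising it to degree $2k+2$.

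Let $P_1,P_2,P_3$ be binary forms whose degrees $n_1,n_2,n_3$ are positive and of the same parity, and whose product is squarefree. Let $C$ be the smooth model of the fibre product of $y^2=P_1P_3$ and $z^2=P_2P_3$. It is a geometrically irreducible cover of $\mathbb P^1$ with group $(\Z/2\Z)^2$, branched at $n_1+n_2+n_3$ points. Its third quadratic subcover is $y^2=P_1P_2$. The Riemann--Hurwitz formula, and the decomposition of $H^1(C)$ under the group (see \cite{KR}), give
\begin{equation}\label{cover}
g(C)=n_1+n_2+n_3-3,\qquad t(C)=t(P_1P_3)+t(P_2P_3)+t(P_1P_2).
\end{equation}

\subsection{The elliptic factor}
From now on, $\tau(w)$ is the trace of the Legendre curve
$$y^2=x(x-1)(x-\lambda),\qquad\lambda=(w+1)/2,$$
and $\nu$ counts the fibres of this function. The argument for part (c) below is close to that of Auer and Top \cite{AT}.

\begin{lem}\label{elliptic}
\begin{enumerate}
\item[(a)] If $A,B\in\cQ$ and $\langle A,B\rangle\in W$, then $AB$ is squarefree and $t(AB)=\tau(\langle A,B\rangle)$.
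\item[(b)] The function $\tau$ is admissible when $p$ is large.
\item[(c)] If $|s|<2\sqrt p$ and $s\equiv p+1\pmod4$, then $\nu(s)\gg_\varepsilon(4p-s^2)^{1/2-\varepsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By transitivity we may take $A=XZ$. Then $B=b_2X^2+wXZ+b_0Z^2$ with $b_0b_2=(w^2-1)/4=\lambda(\lambda-1)\neq0$. Rescaling $x$ and $y$ by $b_2$ turns $y^2=x(b_2x^2+wx+b_0)$ into $y^2=x(x+\lambda)(x+\lambda-1)$. A translation turns this into the Legendre curve.

For the other two parts we use Deuring's theorem in the following form, see \cite{Deu} and \cite[\S4]{Sch}. Let $|s|<2\sqrt p$, let $\varpi$ be a root of $x^2-sx+p$, and let $\mathcal O$ be an order of $\mathbb Q(\varpi)$ containing $\varpi$. Then the number of $\Fp$-isomorphism classes of elliptic curves of trace $s$ whose ring of $\Fp$-endomorphisms is $\mathcal O$ equals the class number $h(\mathcal O)$.

(b) We have $|\tau|\leq2\sqrt p$ by Hasse's bound. At most six values of $\lambda$ give the same $j$-invariant, so $\nu(s)\leq6\sum_{\mathcal O\ni\varpi}h(\mathcal O)$. This Kronecker class number is $O(p^{1/2+\varepsilon})$, see \cite[\S1]{Len}.

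(c) The congruence on $s$ shows that $(\varpi-1)/2$ is an algebraic integer. Let $\mathcal O=\Z[(\varpi-1)/2]$, whose discriminant is $(s^2-4p)/4$. Let $E$ have trace $s$ and endomorphism ring $\mathcal O$. Then $E[2]$ is rational, so $E$ has an equation $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_i\in\Fp$.

Suppose that none of the six differences $e_i-e_j$ is a square. Then all six are squares for the quadratic twist of $E$. Every point of order two on the twist is then divisible by two, so its $4$-torsion is rational. This means that $\varpi$ acts by $-1$ on $E[4]$, hence $(\varpi+1)/4\in\mathcal O$, which is false. So some difference is a square, and $E$ is isomorphic over $\Fp$ to a Legendre curve. Therefore $\nu(s)\geq h(\mathcal O)$. Siegel's bound $h(\mathcal O)\gg_\varepsilon|{\rm disc}\,\mathcal O|^{1/2-\varepsilon}$ \cite{Sie}, which extends from maximal orders to all orders by the class number formula for orders, gives (c).
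\end{proof}

\subsection{The hyperelliptic factors}
We need a quantitative form of the equidistribution theorem of Katz and Sarnak, combined with a condition modulo $4$.

\begin{lem}\label{hyperelliptic}
Let $m\geq1$, let $D=m(2m+1)$, and let $p$ be large in terms of $m$. Let $F\in\Fp[x]$ be squarefree of degree $2m$. Assume that the number $r$ of its roots in $\Fp$ is even and smaller than $2m$. Let $\sigma\in[-2m,2m]$, let $p^{-1/(7D)}\leq\eta\leq1$, and let $j$ be an even integer. Then there are $\gg_m\eta^Dp$ elements $a\in\Fp$ with $F(a)\neq0$ such that $t_a=t\big(F(x)(x-a)\big)$ satisfies
$$|t_a-\sigma\sqrt p|\leq\eta\sqrt p\qquad\text{and}\qquad t_a\equiv j\pmod4 .$$
\end{lem}

\begin{proof}
Write $F=F_0F_1$, where $F_0$ is the monic polynomial whose roots are the $r$ roots of $F$ in $\Fp$. Then $F_1$ is nonconstant and squarefree.

The integer $-t_a$ is the sum of the signs $\chi(F(x)(x-a))$, over the $n=p-1-r$ elements $x\neq a$ with $F(x)\neq0$. A sum of $n$ signs is congruent modulo $4$ to $n-1$ plus their product. We have $\prod_{x\neq a}(x-a)=-1$ and, as $r$ is even, $\prod_{F(x)=0}(x-a)=F_0(a)$, both products being over $x\in\Fp$. So the product of the signs is
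$$\kappa\,\chi(-1)\,\chi\big(F(a)F_0(a)\big)=\kappa\,\chi(-1)\,\chi(F_1(a)),\qquad\kappa=\prod_{F(x)\neq0}\chi(F(x)).$$
Since $n$ is even, $t_a$ is even, and the condition $t_a\equiv j\pmod4$ is equivalent to $\chi(F_1(a))=\epsilon$ for some sign $\epsilon$ that does not depend on $a$.

The first cohomology groups of the curves $y^2=F(x)(x-a)$ form a lisse symplectic sheaf $\mathcal H$ of rank $2m$ and weight $1$ on $\{F\neq0\}\subset\mathbb A^1$. It is tame, and its geometric monodromy group is ${\rm Sp}_{2m}$ \cite[\S10.1, in particular Theorem 10.1.16]{KS}. Let $\vartheta_a$ be the normalised Frobenius class in ${\rm USp}(2m)$, so that $t_a=\sqrt p\,\tr\vartheta_a$.

Let $\Lambda$ be an irreducible representation of ${\rm USp}(2m)$ and let $i\in\{0,1\}$, with $(\Lambda,i)\neq(1,0)$. The sheaf $\Lambda(\mathcal H)\otimes\cL_\chi(F_1)^{\otimes i}$ is tame, geometrically irreducible and geometrically nontrivial. The base has Euler characteristic $1-2m$, so \cite{Del} gives
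\begin{equation}\label{weyl}
\Big|\sum_{F(a)\neq0}\chi(F_1(a))^i\,\tr\Lambda(\vartheta_a)\Big|\leq(2m-1)(\dim\Lambda)\sqrt p .
\end{equation}

Fix a smooth function $\beta:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let
$$\Phi(k)=\beta\big((\tr k-\sigma)/\eta\big)=\sum_\Lambda\Phi_\Lambda\tr\Lambda(k),\qquad k\in{\rm USp}(2m).$$
This group has dimension $D$, and $\Phi=1$ on a ball of radius $\gg\eta$ around any element of trace $\sigma$. Hence $\Phi_1=\int\Phi\gg\eta^D$. Let $\Delta$ be the nonnegative Laplacian of the group, and let $c_\Lambda$ be its eigenvalue on $\tr\Lambda$. The series $\sum_\Lambda(\dim\Lambda)^2(1+c_\Lambda)^{-2D}$ converges by Weyl's law. So the Cauchy--Schwarz inequality gives
$$\sum_\Lambda|\Phi_\Lambda|\dim\Lambda\ll\|(1+\Delta)^D\Phi\|_{L^2}\ll\eta^{-2D}.$$
By \eqref{weyl}, the number of elements $a$ that we seek is at least
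$$\sum_{F(a)\neq0}\Phi(\vartheta_a)\,\frac{1+\epsilon\chi(F_1(a))}2=\frac{p-r}2\,\Phi_1+O\big(\eta^{-2D}\sqrt p\big).$$
Since $\eta^{3D}\geq p^{-3/7}$, the first term dominates.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Write $g=2m+1$, so that $D=m(2m+1)=g(g-1)/2$. Put
$$T=p+1-N,\qquad\sigma=\frac T{g\sqrt p},\qquad\eta=\frac{p^{-\delta}}{4g}.$$
The hypothesis says that $|\sigma|\leq2-4\eta$. For large $p$ we also have $\eta\geq p^{-1/(7D)}$.

Fix an irreducible binary form $f$ of degree $2m$ over $\Fp$. It has no rational zero, so $fA$ is squarefree for every $A\in\cQ$. Put $u(A)=t(fA)$. Among the forms $A\in\cQ$ with
$$|u(A)-m\sigma\sqrt p|\leq\eta\sqrt p,$$
let $\cA$ consist of those with $u(A)\equiv0\pmod4$, and $\cB$ of those with $u(A)\equiv-N\pmod4$.

We claim that $\#\cA,\#\cB\gg\eta^Dp^2$. The forms with $r_2(A)=\infty$ are the forms $(X-aZ)Z$ with $a\in\Fp$. Lemma~\ref{hyperelliptic}, applied to $F(x)=f(x,1)$, shows that $\gg\eta^Dp$ of them lie in $\cA$, and likewise for $\cB$. Each of the $p$ other values of $r_2$ is moved to $\infty$ by a substitution in ${\rm SL}_2(\Fp)$, which only replaces $f$ by another irreducible form. The claim follows.

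For $(A,B)\in\cA\times\cB$, the integer $s=T-u(A)-u(B)$ satisfies
$$s\equiv p+1\pmod4,\qquad|s|\leq(|\sigma|+2\eta)\sqrt p\leq(2-2\eta)\sqrt p .$$
Thus $4p-s^2\geq4\eta p$, and Lemma~\ref{elliptic}(c) gives $\nu(s)\gg\eta^{1/2}p^{1/2-1/200}$.

By Lemma~\ref{elliptic}(b) we may apply Theorem~\ref{mixing}, with $v=u$. The quotient of its main term by the bound for its error term is
$$\gg\frac{\sqrt{\#\cA\,\#\cB}\;\eta^{1/2}p^{-1/2-1/200}}{p^{3/2-1/25}}\gg\eta^{D+1/2}p^{7/200}\gg p^{7/200-1/30},$$
because $\delta(D+1/2)\leq\delta g^2/2=1/30$. As $7/200>1/30$, we have $R(T)>0$ for $p$ large in terms of $g$.

Take a pair $(A,B)$ counted by $R(T)$. By Lemma~\ref{elliptic}(a), the form $fAB$ is squarefree and $t(fA)+t(fB)+t(AB)=T$. By \eqref{cover}, the curve attached to $(P_1,P_2,P_3)=(A,B,f)$ has genus $2m+1=g$ and trace $T$. It therefore has $N$ points.
\end{proof}

\begin{proof}[Proof of (ii)]
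Write $g=2m+2$ with $m\geq1$. Put
$$D=m(2m+1),\qquad D'=(m+1)(2m+3),\qquad\eta=\rho/(4g).$$
Then $D+D'=g^2-g+1$, and $\eta\geq p^{-1/(7D')}$ for large $p$. We may assume that $\varepsilon<1/2$.

The integers $T=p+1-N$ under consideration can be divided into $O(1/\eta)$ groups, in each of which $N$ has a fixed residue $j$ modulo $4$ and $|T-g\sigma\sqrt p|\leq\eta\sqrt p$ for a fixed $\sigma$ with $|\sigma|\leq2-4\eta$. We fix one group, and let $\mathcal E$ be the set of its elements that are not the trace of a curve of genus $g$.

Fix an irreducible form $f$ of degree $2m$. For $b\in\Fp$ put $L_b=X-bZ$. Let $P=XZ(X-Z)$, and for $\gamma\in{\rm GL}_2(\Fp)$ let $P_\gamma=P\circ\gamma$ be the form obtained by substitution. We shall apply \eqref{cover} to $(P_\gamma,L_b,fZ)$.

Let $\cB$ be the set of $b\in\Fp$ such that $v(b)=t(fZL_b)$ satisfies
$$|v(b)-m\sigma\sqrt p|\leq\eta\sqrt p,\qquad v(b)\equiv-j\pmod4 .$$
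Lemma~\ref{hyperelliptic} gives $\#\cB\gg\eta^Dp$. Let $\Gamma$ be the set of $\gamma$ such that $Z\nmid P_\gamma$ and $u(\gamma)=t(fZP_\gamma)$ satisfies
$$|u(\gamma)-(m+1)\sigma\sqrt p|\leq\eta\sqrt p,\qquad u(\gamma)\equiv0\pmod4 .$$
Each ordered triple $(a_1,a_2,a_3)$ of distinct elements of $\Fp$ is the triple of zeros of the three linear factors of $P_\gamma$ for $p-1$ proportional matrices $\gamma$. For half of these, the leading coefficient of $P_\gamma$ is a square. Applying Lemma~\ref{hyperelliptic} to $F(x)=f(x,1)(x-a_1)(x-a_2)$, for each pair $a_1\neq a_2$, we find that $\Gamma$ has density $\gg\eta^{D'}$ in ${\rm GL}_2(\Fp)$.

Let $\mathcal S$ be the set of integers $s\equiv p+1-j\pmod4$ with $|s-(m+1)\sigma\sqrt p|\leq2\eta\sqrt p$. It has $O(\eta\sqrt p)$ elements. For $s\in\mathcal S$, let $Y_s(\gamma)$ be the number of $b\in\cB$ such that
\begin{equation}\label{event}
P_\gamma L_b\text{ is squarefree}\qquad\text{and}\qquad t(P_\gamma L_b)=s-v(b).
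\end{equation}
We choose $\gamma$ uniformly at random in ${\rm GL}_2(\Fp)$. The event \eqref{event} depends only on $L_b\circ\gamma^{-1}$, since $t(P_\gamma L_b)=t(P\cdot(L_b\circ\gamma^{-1}))$. This linear form is uniformly distributed among the $p^2-1$ nonzero ones. Counting only the forms $c(X-\lambda Z)$ with $c$ a nonzero square, we see that the event has probability at least $\nu(s-v(b))/(2p+2)$. Now $s-v(b)\equiv p+1\pmod4$ and $|s-v(b)|\leq(2-\eta)\sqrt p$. So Lemma~\ref{elliptic}(c) shows that the mean $\mu_s$ of $Y_s$ satisfies
$$\mu_s\gg\eta^{D+1/2}p^{1/2-\varepsilon}.$$

For $b\neq b'$, the pair $(L_b\circ\gamma^{-1},L_{b'}\circ\gamma^{-1})$ is uniformly distributed among the $(p^2-1)(p^2-p)$ pairs of independent linear forms. The probability that the events for $b$ and $b'$ both occur is therefore at most $1+1/p$ times the product of their probabilities. Hence the variance of $Y_s$ is at most $\mu_s+\mu_s^2/p\leq2\mu_s$, and Chebyshev's inequality gives
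$${\rm Prob}(Y_s=0)\leq2/\mu_s .$$

Let $T\in\mathcal E$ and $\gamma\in\Gamma$. Then $s=T-u(\gamma)$ lies in $\mathcal S$. Moreover $Y_s(\gamma)=0$, since otherwise \eqref{cover} would give a curve of genus $3+1+(2m+1)-3=g$ and trace $T$. For fixed $\gamma$, distinct values of $T$ give distinct values of $s$. Consequently
$$\eta^{D'}\,\#\mathcal E\ll\sum_{s\in\mathcal S}{\rm Prob}(Y_s=0)\ll\eta^{1/2-D}p^{\varepsilon}.$$
Summing over the $O(1/\eta)$ groups, the total number of exceptions is
$$\ll\eta^{-D-D'-1/2}p^\varepsilon\ll\rho^{-g^2}p^\varepsilon .$$
This proves (ii).
\end{proof}

\begin{rem}\label{limits}
The restrictions in Theorem~\ref{main} have three separate causes.

First, no point of the curve in \eqref{cover} is fixed by the whole group $(\Z/2\Z)^2$, so this curve always has an even number of rational points.

Second, when $g$ is even the degrees $n_i$ must be odd. The pairs of quadratic forms of Theorem~\ref{mixing} are then not available, and we only have the second moment argument used for (ii).

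Third, over a field that is not prime, most multiples of the characteristic are not traces of elliptic curves. One would then also have to control the hyperelliptic traces modulo the characteristic.
\end{rem}

We end with the two smallest cases in which the general abelian variety is not a Jacobian.

For $g=5$, fix any irreducible quartic form $f$ over $\Fp$. If $p$ is large, every even integer $N$ with $|N-p-1|\leq10\sqrt p-p^{1/2-1/375}$ is the number of points of one of the curves $y^2=fA$, $z^2=fB$ with $A,B\in\cQ$.

For $g=4$ and fixed $\rho>0$, there are about $(8-\rho)\sqrt p$ even integers $N$ with $|N-p-1|\leq(8-\rho)\sqrt p$. All but $O_{\rho,\varepsilon}(p^\varepsilon)$ of them are the number of points of a curve of genus four.

\end{document}
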